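\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\G}{\mathbb G}
\newcommand{\D}{\mathbb D}
\newcommand{\K}{\mathbb K}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\bx}{\mathbf x}
\newcommand{\bk}{\mathbf k}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bA}{\mathbf A}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\red}{\operatorname{red}}
\newcommand{\Lie}{\operatorname{Lie}}

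\begin{document}

\title[]{Integrable Deautonomisations in Arbitrary Dimension, Hamiltonian Structure and Sakai's Trichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A discrete Painlev\'e equation of second order is additive, multiplicative or elliptic. We prove a corresponding statement in every higher dimension. We consider a birational recurrence whose coefficients are functions of a point $a+n\delta$ of a commutative algebraic group, for instance the Jacobian of a curve of higher genus. We suppose that at $\delta=0$ it becomes a non-degenerate algebraically integrable map whose invariant tori depend on $a$. No Lax pair, invariant form or space of initial conditions is assumed. If the algebraic entropy vanishes, then the singularities are confined near the general torus and the autonomous map is Hamiltonian. If in addition the order is twice the dimension of the tori, then the autonomous dynamics depends on $a$ only through a quotient group of dimension one, and the order of the recurrence cannot be reduced. Thus no equation of higher genus, of bibasic type or of mixed type exists in this class. As an example we treat the Laguerre-Freud equations on the Askey-Wilson lattice.
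\end{abstract}

\maketitle
\tableofcontents

\section{Background and Motivation}

We address the question of whether anything lies above the elliptic level in the hierarchy of discrete Painlev\'e equations, once the order is allowed to exceed two. The equations we study have the form
\begin{equation}\label{eq}
 \bx_{n+1}=F(\bx_n;a+n\delta,\delta),\qquad \bx_n\in\PP^N,\quad a,\delta\in G ,
\end{equation}
where $G$ is a commutative algebraic group and $F$ is rational. The additive group $\G_a$, the multiplicative group $\G_m$ and the elliptic curves give the three familiar types. Taking $G=\G_m^2$ allows two independent bases $q_1^n,q_2^n$. Taking $G=\G_a\times\G_m$ mixes $n$ with $q^n$, and taking a Jacobian allows quotients of Riemann theta functions of any genus.

In order two the picture is well understood. The equations were found by deautonomising integrable maps, using singularity confinement \cite{GRP} or the growth of degrees \cite{BV,OTGR} as a test. They were classified by Sakai \cite{Sa}, and their relation to the autonomous maps is described in \cite{CDT}. Mase \cite{Mase} proved that a mapping of the plane with a space of initial conditions, unbounded degrees and zero entropy belongs to Sakai's list. The three types correspond to the three kinds of anticanonical curve on a rational surface, so this explanation is tied to dimension two.

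In higher order the known equations come from constructions. Magnus \cite{Ma} and Witte \cite{Wi} obtain them from semi-classical orthogonal polynomials on non-uniform lattices, and Witte asks how the Askey table corresponds to the Sakai scheme. Rains \cite{Ra1,Ra2} and Ormerod and Rains \cite{OR} obtain them from linear difference equations on elliptic curves. In these works the type is fixed in advance by the choice of lattice. Spaces of initial conditions have been built for particular equations of order four \cite{CT}, and the difficulties of deautonomisation in higher order are discussed in \cite{WGR}. We know of no earlier result which derives the type of a higher order equation from its integrability.

We start from \eqref{eq}, with zero algebraic entropy, and suppose that the \emph{frozen map} $F(\,\cdot\,;a,0)$ is a translation on a non-degenerate family of abelian varieties of dimension $k\ge2$ which varies with $a$. The precise statement is Theorem \ref{main}. Its elements are the following.

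(A) Zero entropy forces singularity confinement near the general invariant torus (Proposition \ref{conf}). An unconfined singularity produces a rational curve, this curve runs into the singularity again, and the resulting branching makes the degrees grow exponentially.

(B) The confined equation has a normal form (Proposition \ref{normal}). In it the period matrix of the tori obeys the cubic condition of Donagi and Markman \cite{DM}.

(C) Consequently the frozen map is Hamiltonian, and $N\ge 2k$ (Proposition \ref{poisson}). The invariant Poisson structure is a conclusion and not a hypothesis.

(D) When $N=2k$ there is only one step. The frozen dynamics depends on $a$ through a quotient of $G$ isomorphic to $\G_a$, $\G_m$ or an elliptic curve (Proposition \ref{step}).

(E) When $N=2k$ the equation preserves no proper rational distribution, so its order cannot be lowered (Proposition \ref{irred}).

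Some of our tools are borrowed. The rescaling argument in Lemma \ref{ruled} is that of Xie and Yuan \cite{XY}. The use of the Ax-Schanuel theorem on the base of a Lagrangian fibration is suggested by Bakker \cite{Ba}. The gluing of translates in Corollary \ref{model} follows Weil's method of regularisation.

Section \ref{S2} contains the definitions, the main theorem and the results we quote. Section \ref{S3} proves (A), Section \ref{S4} proves (B), and Section \ref{S5} proves (C), (D) and (E). In Section \ref{S6} we verify all the hypotheses for the equations of \cite{Ma,Wi}, in every even order $N\ge4$, and we close with what remains open.

\section{Non-autonomous Equations and their Frozen Maps}\label{S2}

Let $G$ be a connected commutative complex algebraic group, written additively, with Lie algebra $\g$. We assume that $G$ has no quotient isomorphic to $\G_a^2$, since otherwise no sequence $a+n\delta$ is Zariski dense in $G$. Every proper closed connected subgroup lies in the kernel of a surjection onto $\G_a$, $\G_m$ or a simple abelian variety, and by our assumption these kernels have only countably many Lie algebras. Hence $\exp(\C\xi)$ is Zariski dense in $G$ for all $\xi\in\g$ outside a countable union of proper subspaces.

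\begin{definition}
We attach to \eqref{eq} the map
\[
 f(\bx,a,\delta)=\big(F(\bx;a,\delta),\,a+\delta,\,\delta\big)
\]
of $\PP^N\times G\times G$. We require that $f$ be defined at the general point of $\{\delta=0\}$, and that both $f$ and its restriction $f_0$ to $\{\delta=0\}$ be birational. Let $d_n$ be the degree in $\bx$ of the first component of $f^n$. The \emph{algebraic entropy} is $\lim n^{-1}\log d_n$.
\end{definition}

\begin{definition}
The frozen map $f_0$ is \emph{algebraically integrable} if there is a dominant rational map $\pi:\PP^N\times G\dashrightarrow\cB$ over $G$ with the following property. The generic fibre of $\pi$ is birational to a torsor $Y$ under an abelian variety $A$ over $\C(\cB)$, and $f_0$ acts on $Y$ as the translation by a point $t\in A(\C(\cB))$.

We write $k=\dim A$ and fix a polarisation. We let $B_a$ be the fibre of $\cB$ over $a\in G$, which has dimension $N-k$, and we let $\cA_k$ be the moduli space of polarised abelian varieties of the relevant type. We call $f_0$ \emph{non-degenerate} if moreover
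\begin{enumerate}
\item[(N1)] $k\ge2$ and $t$ has infinite order,
\item[(N2)] the moduli map $B_a\dashrightarrow\cA_k$ is generically finite for general $a$,
\item[(N3)] the very general torus is \emph{Hodge generic}, that is, its Mumford-Tate group is $\mathrm{GSp}_{2k}$.
\end{enumerate}
\end{definition}

Condition (N2) is the analogue of Kolmogorov's condition, and (N3) says that the tori have no special structure. In particular $A$ is geometrically simple, so every non-zero effective divisor on $Y$ is ample.

The coefficients of an equation can always be given a spurious dependence on $a$ by a change of variables. We therefore measure their dependence by birational invariants of the frozen map.

\begin{definition}
For general $a$, let $\mathcal T_a$ be the closure of the image of $B_a$ in $\cA_k$. Let $\mathcal W_a$ be the closure of its image in the moduli space of pairs $(A,t)$. Thus $\mathcal T_a$ records the invariant tori of the frozen map, and $\mathcal W_a$ records the motion on them as well. The coefficients are \emph{essential} if no subgroup of $G$ of positive dimension leaves the function $a\mapsto\mathcal W_a$ unchanged.
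\end{definition}

\begin{theorem}\label{main}
Suppose that \eqref{eq} has zero algebraic entropy, that its frozen map is algebraically integrable and non-degenerate, and that $\mathcal T_a$ is not independent of $a$.
\begin{enumerate}
\item[(i)] We have $N\ge2k$. For general $a$ the frozen map preserves a non-zero rational Poisson structure for which the functions on $B_a$ are in involution. If $N=2k$ this structure is symplectic and the tori are Lagrangian.
\item[(ii)] If $N=2k$, there is a closed subgroup $H\subset G$ such that $\mathcal W_a$ depends only on $a$ modulo $H$, and $G/H$ is isomorphic to $\G_a$, to $\G_m$ or to an elliptic curve.
\item[(iii)] If $N=2k$, no iterate of $f$ preserves a distribution of rank $0<r<N$ on $\PP^N$ whose coefficients are rational in $(\bx,a)$ and algebraic in $\delta$.
\end{enumerate}
\end{theorem}

\begin{corollary}
Under the hypotheses of Theorem \ref{main}, an equation with $N=2k$ and essential coefficients is additive, multiplicative or elliptic: $\dim G=1$.
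\end{corollary}

We will use four known results.

\smallskip\noindent
\emph{Mordell-Lang} \cite{Fa}. In characteristic zero, a closed subset of an abelian variety meets a finitely generated subgroup in a finite union of cosets of subgroups. In particular every infinite subset of $\Z t$ is Zariski dense in $A$.

\smallskip\noindent
\emph{Manin's theorem} \cite{Man,ACZ}. Consider an abelian scheme over a complex curve whose generic fibre is geometrically simple and not isotrivial. A section whose Betti coordinates, meaning its real coordinates in a basis of periods, are locally constant is torsion.

\smallskip\noindent
\emph{Monodromy} \cite{An}. The connected algebraic monodromy group of a polarised variation of Hodge structure is normal in the derived group of the generic Mumford-Tate group. By (N2) and (N3), the monodromy of the tori over any dense open subset of a very general $B_a$ is therefore Zariski dense in $\mathrm{Sp}_{2k}$.

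\smallskip\noindent
\emph{Ax-Schanuel} \cite[Theorem 1.1]{MPT}. Let $\mathfrak H_k$ be the Siegel half-space and let $W\subset\mathfrak H_k\times\cA_k$ be algebraic. Let $U$ be a component of the intersection of $W$ with the graph of $\mathfrak H_k\to\cA_k$. If $\dim W<\dim U+\dim\cA_k$, then the image of $U$ lies in a proper weakly special subvariety of $\cA_k$. Since $\mathrm{PGSp}_{2k}$ is simple, a proper weakly special subvariety containing a Hodge generic point is reduced to that point.

\section{Singularity Confinement}\label{S3}

Throughout this section $f_0$ is algebraically integrable and non-degenerate. Let $O$ be the local ring of $G\times G$ at the generic point of $G\times\{0\}$. Its residue field is $\C(G)$. The shift $\sigma(a,\delta)=(a+\delta,\delta)$ preserves $O$ and acts trivially on the residue field. We view $f$ as a birational map of $\PP^N_O$ over $\sigma$.

The closed fibre $\PP^N_{\C(G)}$ and the scheme $Y$ have the same function field. Let $V_0\subset Y$ be the open set of points whose local rings are also local rings of this closed fibre. We write $p+nt$ for $f_0^n(p)$.

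\begin{definition}
A pair $(p,n)$ is \emph{regular} if $p$ and $p+nt$ lie in $V_0$ and $f^n$ is a local isomorphism of $\PP^N_O$ at $p$. Let $Z\subsetneq Y$ be the closed set of points $p$ for which $(p,1)$ is not regular.
\end{definition}

We identify a prime divisor with its generic point when convenient.

\begin{lemma}\label{purity}
Let $p,\ p+nt\in V_0$. If $f^n$ is a morphism at every prime divisor of $Y$ through $p$, then $(p,n)$ is regular.
\end{lemma}
\begin{proof}
Pull back an affine coordinate at $p+nt$, and write the result in lowest terms as $P/Q$ in the factorial local ring of $\PP^N_O$ at $p$. The restriction of $Q$ to the closed fibre is non-zero, and by hypothesis it vanishes on no prime divisor through $p$. Hence $Q$ is a unit and $f^n$ is a morphism at $p$. On the closed fibre it is a local isomorphism, so it is \'etale at $p$. Being birational, it is a local isomorphism.
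\end{proof}

Let $O'$ be the local ring of the exceptional divisor in the blow-up of $G\times G$ along $G\times\{0\}$. It is a discrete valuation ring dominating $O$, with the same fraction field, and we let $\epsilon$ be a uniformiser. The shift preserves $O'$ and acts trivially on its residue field. Let $\bk$ be an algebraic closure of that residue field. In the next two lemmas and in Proposition \ref{branch} we extend the constants of $Y$ to $\bk$. We then speak of a subvariety of $Y$ and of its closure in $\PP^N_\bk$ interchangeably, provided that it meets $V_0$.

\subsection{Returns to a divisor}

\begin{lemma}\label{returns}
Let $y,y'$ be prime divisors of $Y$ and let $Z'\subsetneq y$ be closed. Suppose that $Z$ contains none of the divisors $y'+jt$ with $j\ge0$ and none of the divisors $y-jt$ with $j\ge1$. For all large $n$ the set $y'\cap(y-nt)$ is non-empty and of pure codimension two, and the generic point $w$ of any of its components satisfies
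\[
 w+jt\notin Z\quad(0\le j<n),\qquad w+nt\notin Z' .
\]
A given subvariety is such a component for only finitely many $n$.
\end{lemma}
\begin{proof}
We work over an algebraic closure of the field of definition of $Y$, and identify $Y$ with $A$. Two divisors always meet, since they are ample and $k\ge2$. By Mordell-Lang,
\begin{equation}\label{finite}
 \text{a fixed non-empty set lies in $y+nt$ or in $y'+nt$ for only finitely many $n\in\Z$.}
\end{equation}
This gives the assertion on the codimension and the last assertion. It also gives $w+nt\notin Z'$, for otherwise $w+nt$ is the generic point of a component of $Z'$ lying in $y'+nt$.

Now consider the closed set
\[
 \Sigma=\{(p,p')\in A^2:\ \dim\big(y'\cap(Z-p)\cap(y-p')\big)\ge k-2\}.
\]
If $w+jt\in Z$ then $(jt,nt)\in\Sigma$. By Mordell-Lang the pairs $(j,n)$ with $(jt,nt)\in\Sigma$ form finitely many cosets of subgroups of $\Z^2$.

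We claim that these cosets contain no line $(j_0,n_0)+\Z(\alpha,\beta)$ with $\alpha\beta(\beta-\alpha)\ne0$. Otherwise $(j_0t+\alpha p,\,n_0t+\beta p)\in\Sigma$ for every $p\in A$. The set of pairs $(x,p)$ with
\[
 x\in y',\qquad x+j_0t+\alpha p\in Z,\qquad x+n_0t+\beta p\in y
\]
then has dimension at least $2k-2$. It maps to $y'\times y$ by $(x,\,x+n_0t+\beta p)$ with finite fibres, and so it covers a component $y'_0\times y_0$. The identity $\beta(x+\alpha p)=(\beta-\alpha)x+\alpha(x+\beta p)$ shows that $(\beta-\alpha)y'_0+\alpha y_0$ lies in a translate of $\beta Z$. This is impossible, because the sum of two ample divisors is all of $A$.

So each coset is a point, or a line on which one of $n$, $j$, $n-j$ is constant. If $j\ge0$ is fixed and $w+jt\in Z$, then $w$ is the generic point of a component of the fixed set $y'\cap(Z-jt)$, which has codimension at least two. By \eqref{finite} this happens for finitely many $n$. If $i=n-j\ge1$ is fixed, the same argument applies to $w+nt$ and $y\cap(Z+it)$.
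\end{proof}

Call a subvariety of $Y$ \emph{$d$-ruled} if it meets $V_0$ and its closure in $\PP^N_\bk$ is a union of rational curves of degree at most $d$.

\begin{lemma}\label{ruled}
Fix a prime divisor $y$ of $Y$ and an integer $d$. If $|n|$ is large, no subvariety of $y-nt$ is $d$-ruled.
\end{lemma}
\begin{proof}
Identify $\bk$ with $\C$ and choose a projective model $\pi:\bar Y\to\bar B$ of $Y$. Choose a dense open set $U\subset\bar B$ over which $\bar Y$ is a torsor under an abelian scheme with section $t$, the moduli map has finite fibres, and the closure $\bar y$ contains no fibre. Fix $b_0\in U$ such that $A_{b_0}$ is simple and $t(b_0)$ has infinite order.

Suppose that $y-nt$ contains a $d$-ruled subvariety for infinitely many $n$. The closure of that subvariety in $\bar Y$ is a union of rational curves of bounded degree, and it maps onto $\bar B$. It therefore contains such a curve $C_n$ meeting $\pi^{-1}(b_0)$. Along a subsequence the $C_n$ converge to a cycle of rational curves. Let $C$ be a component of this cycle meeting $\pi^{-1}(b_0)$. After passing to a further subsequence we can choose maps $g_n:\PP^1\to C_n$ converging, locally uniformly off a finite set, to a non-constant map $g:\PP^1\to C$.

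An abelian variety contains no rational curve, so $\pi g$ is not constant. The abelian scheme induced by $\pi g$ is then not isotrivial. Since $A_{b_0}$ is one of its fibres, it is geometrically simple and its section $t$ is not torsion. By Manin's theorem the Betti coordinates $\varrho(s)$ of $t(\pi g(s))$ are not constant. Choose $s_0$ near which $g_n$ converges, such that $b_1=\pi g(s_0)$ lies in $U$, $A_{b_1}$ is simple, and $d\varrho\ne0$ at $s_0$.

For bounded $w\in\C$ the points $g_n(s_0+w/n)+nt$ lie on $\bar y$. Their images in $U$ tend to $b_1$, and their Betti coordinates are $c_n+d\varrho(w)+o(1)$, where $c_n$ lies in a compact torus and is independent of $w$. Taking a limit, we find that the fibre of $\bar y$ over $b_1$ contains a translate of a non-trivial connected subgroup of $A_{b_1}(\C)$. Such a subgroup is Zariski dense, which is a contradiction.
\end{proof}

\subsection{The branching argument}

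\begin{proposition}\label{branch}
Let $y$ be a prime divisor of $Y$, let $m\ge1$, and put $y'=y+mt$. Suppose that $Z$ contains none of the divisors $y-jt$ with $j\ge1$ and none of the divisors $y'+jt$ with $j\ge0$. If $f^m$ is not a morphism at $y$, then the algebraic entropy is positive.
\end{proposition}
\begin{proof}
Both $y$ and $y'$ meet $V_0$. Fix affine charts at $y$ and $y'$. Some coordinate at $y'$ pulls back under $f^m$ to a quotient $P/Q$ of coprime polynomials over $O$, where the reduction of $Q$ is non-zero and vanishes on $y$. The two polynomials remain coprime over $O'$. The local ring of $\PP^N_{O'}$ at $y$ has dimension two, so there is an identity
\begin{equation}\label{res}
 \epsilon^rh=Ph_1+Qh_2
\end{equation}
of polynomials over $O'$ in which the reduction of $h$ does not vanish identically on $y$. We now replace $y$ by one of its components over $\bk$.

Let $\Gamma$ be the closed fibre of the closure of the graph of $f^m$ over $O'$. It has pure dimension $N$. Write $\Gamma_p\subset\PP^N$ for its reduced fibre over $p$, and put $p'=p+mt$. The graph of $f_0^m$ is the only component of $\Gamma$ that dominates the target, because $f^{-m}$ is a morphism at the generic point of the closed fibre. Hence there is a dense open set $y^\circ\subset y$ whose points $p$ have the following properties.
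\begin{enumerate}
\item[(a)] The points $p$ and $p'$ lie in $V_0$ and in the chosen charts, and $h(p)\neq0$. Near $p$, the reduction of $Q$ vanishes only on $y$, and $f^m$ is a morphism at the points of the closed fibre off $y$.
\item[(b)] We have $\dim\Gamma_p\le1$, and every irreducible curve in $\Gamma_p$ through $p'$ lies in $y'$.
\end{enumerate}
Let $d$ bound the degrees of the components of the $\Gamma_p$ with $p\in y^\circ$, and let $s$ bound their numbers of singular points.

By Lemmas \ref{returns} and \ref{ruled} we can choose positive integers $n_1,\dots,n_{s+3}$ and pairwise distinct components $W_j$ of $y'\cap(y-n_jt)$, of codimension two, such that
\begin{enumerate}
\item[(c)] the generic point $w$ of $W_j$ satisfies $w+it\notin Z$ for $0\le i<n_j$, and $w+n_jt\in y^\circ$,
\item[(d)] neither $W_j$ nor $W_j+(n_j+m)t$ is $d$-ruled.
\end{enumerate}

Embed $O'$ in the valuation ring of a complete algebraically closed non-archimedean field $\K$ whose residue field $\tilde\K$ has infinite transcendence degree over $\bk$. Let $\gamma_0:\PP^1_\K\to\PP^N_\K$ be a line whose reduction passes, in a generic direction, through a point generic over $\bk$ in $W_1+n_1t$. Let $\gamma_n$ be its $n$-th image under \eqref{eq}, so that $\deg\gamma_n\le d_n$. At time $n$ the polynomials $P,Q,h,h_1,h_2$ must be twisted by $\sigma^n$. This does not change their reductions or $\Gamma$, and we suppress it in the notation.

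Let $\red_n$ be the reduction map from the Berkovich line to $\PP^N_{\tilde\K}$ defined by $\gamma_n$. We use the following standard properties, see \cite{BR}. The inverse image of a closed set is open. All but finitely many points reduce to closed points. At each remaining point, $\gamma_n$ induces a non-constant morphism from the projective line of tangent directions onto a rational curve. The point reduces to the generic point of that curve, and a short open segment in a given direction reduces to the value of the morphism at that direction.

A \emph{cell at time $n$ with centre $p$} is a connected component of $\red_n^{-1}(p)$, where $p$ is a closed point. Its finitely many boundary points reduce to the generic points of curves through $p$, which we call its \emph{boundary curves}. A cell is \emph{active} if its centre is generic over $\bk$ in some $W_i+n_it$, its boundary is non-empty, and none of its boundary curves lies in $y$. There is an active cell at time $0$. Let $\D$ be an active cell at time $n$, with centre $p$ generic in $W_i+n_it$.

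\smallskip\noindent\emph{Step 1: $\D$ contains a zero of $Q\circ\gamma_n$.}
By (a) this function has absolute value $1$ on the boundary of $\D$ and less than $1$ inside. If it had no zero, its reciprocal would violate the maximum principle. It follows that there are at most $d_n\deg Q$ active cells at time $n$.

\smallskip\noindent\emph{Step 2: some $x'\in\D$ reduces at time $n+m$ to the generic point of a rational curve $C\subset\Gamma_p$ through $p'$.}
At the zero found in Step 1 we have $P\ne0$, by \eqref{res}. This point therefore leaves the chart at time $n+m$, and does not reduce to $p'$. On the other hand $f^m$ is a morphism at the generic point of each boundary curve, by (a). At a boundary point of $\D$, the morphism induced at time $n+m$ is thus the one induced at time $n$ followed by $f_0^m$. It is non-constant, and it takes the value $p'$ at every direction pointing into $\D$. So $\red_{n+m}^{-1}(p')$ meets $\D$ in a non-empty proper open subset. As $\D$ is connected, this subset has a boundary point $x'\in\D$, which reduces to the generic point of a rational curve $C\ni p'$. Since $\red_n(x')=p$, we have $C\subset\Gamma_p$. By (b), $C\subset y'$, and $\deg C\le d$.

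\smallskip\noindent\emph{Step 3: the generic point of $C$ is generic in $y'$, and for every $j$ the curve $C$ contains a point $q_j$ generic in $W_j$.}
Here generic means generic over $\bk$. The smallest $\bk$-variety containing $C$ is $d$-ruled, lies in $y'$, and contains $W_i+(n_i+m)t$, which is a divisor of $y'$. By (d) it is all of $y'$.

The curve $C$ is algebraic over $\bk(p)$, so its locus $S$ in the Chow variety has dimension at most $N-2$. The universal family over $S$ is irreducible, has dimension at most $N-1$, and maps onto $y'$. The inverse image of $W_j$ therefore has a component $E$ of dimension $N-2=\dim S$ which maps onto $W_j$. If $E$ did not dominate $S$, it would be a union of components of members of the family, and $W_j$ would be $d$-ruled. So $E$ dominates $S$, and this gives $q_j$.

\smallskip\noindent\emph{Step 4: $\D$ contains two disjoint active cells at later times.}
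The points $q_1,\dots,q_{s+3}$ are distinct, so at least two of them are smooth points of $\Gamma_p$ different from $p'$. Let $q_j$ be one of these. Some direction at $x'$ has the value $q_j$, so there is a cell $\D_j$ at time $n+m$ with centre $q_j$ that meets $\D$.

The boundary points of $\D$ do not reduce to closed points at time $n+m$, so $\D_j\subset\D$. The directions into $\D$ at those points have the value $p'\ne q_j$, so the boundary of $\D_j$ also lies in $\D$. The boundary curves of $\D_j$ therefore lie in $\Gamma_p$. They pass through the smooth point $q_j$, and so they all equal $C$.

By (c), $f^{n_j}$ is a local isomorphism at $q_j$. Hence $\D_j$ is also a cell at time $n+m+n_j$, with centre $q_j+n_jt$ and boundary curve $C+n_jt$. By Step 3 the generic point of this curve is generic in $y'+n_jt\neq y$. So $\D_j$ is active. The two cells obtained in this way are disjoint, because their centres at time $n+m$ differ.

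\smallskip
Put $L=m+\max n_j$. By induction there are $2^\nu$ pairwise disjoint active cells at times not exceeding $\nu L$. Step 1 gives $2^\nu\le\deg Q\sum_{n\le\nu L}d_n$, so the entropy is at least $L^{-1}\log2$.
\end{proof}

\subsection{The regular model}

\begin{proposition}\label{conf}
If the entropy is zero, there is a dense open set $V\subset V_0$ such that $(p,n)$ is regular whenever $p$ and $p+nt$ lie in $V$.
\end{proposition}
\begin{proof}
By \eqref{finite}, translation by $t$ acts freely on the prime divisors of $Y$. Only finitely many orbits have a member contained in $Z$. In each of them choose $y$ and $m$ such that all those members are among $y,y+t,\dots,y+(m-1)t$. By Proposition \ref{branch} and Lemma \ref{purity}, the pair $(y,m)$ is regular.

Let $V$ be obtained from $V_0$ by removing the divisors $y+jt$, $0<j<m$, in each of these orbits. Any two divisors which meet $V$ and lie in one orbit are then joined by a chain of regular pairs. Lemma \ref{purity} extends the conclusion from divisors to all points.
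\end{proof}

Let $R=\C[[\delta]]$ be the completed local ring of $G$ at $0$, with maximal ideal $\m$. The logarithm lets us regard $\delta$ as a formal element of $\g$.

\begin{corollary}\label{model}
Suppose that the entropy is zero. There are a dense open set $\cB^\circ\subset\cB$, smooth over $G$, and a torsor $\pi:\bY\to\cB^\circ$ under an abelian scheme $\bA$, with generic fibre $Y$, together with
\begin{enumerate}
\item a smooth formal deformation $\hat\bY$ of $\bY$ over $R$,
\item an $R$-automorphism $\hat f$ of $\hat\bY$ lifting the translation by $t$,
\item a morphism $a:\hat\bY\to G$ lifting the projection, with $a\circ\hat f=a+\delta$.
\end{enumerate}
On a dense open set these data coincide with the completion of $(\PP^N\times G\times G,\,f,\,a)$ along $\delta=0$.
\end{corollary}
\begin{proof}
Since $\Z t$ is Zariski dense, finitely many of the open sets $V-nt$ cover $Y$. We identify $V-nt$ with $V$ by translation, and give it the formal structure induced from $\PP^N\times G\times G$. By Proposition \ref{conf}, the maps $f^{n-n'}$ glue these charts. In these charts $\hat f$ is again a power of $f$, and on the $n$-th chart the morphism to $G$ is $a-n\delta$. Only finitely many powers of $f$ are involved, so the construction extends over a dense open subset of $\cB$.
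\end{proof}

We shall shrink $\cB^\circ$ without further comment. In particular we assume that the period map is an immersion on each $B_a\cap\cB^\circ$.

\section{Normal Form near the Invariant Tori}\label{S4}

From now on the hypotheses of Theorem \ref{main} are in force, and we work in the analytic category. Let $\Delta\subset\cB^\circ$ be a polydisc with coordinates $(a,b)$, and let $\Lambda$ be the period lattice over $\Delta$. Choose a symplectic basis $e_1,\dots,e_k,e'_1,\dots,e'_k$ of $\Lambda\otimes\mathbb Q$. The universal cover of $\bY_\Delta=\pi^{-1}(\Delta)$ is $\Delta\times\C^k$, with fibre coordinates $z_1,\dots,z_k$. In these coordinates the $e_i$ are the unit vectors and the $e_i'$ are the rows of a symmetric matrix $\tau(a,b)$. The frozen map is $z\mapsto z+T(a,b)$, where $T$ is a logarithm of $t$.

The compact torus $\T=(\Lambda\otimes\mathbb R)/\Lambda$ acts holomorphically on $\bY_\Delta$, by the translations with constant Betti coordinates. Averaging over $\T$ splits every invariant complex into an invariant part and a part of mean zero.

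\begin{lemma}\label{avg}
Let $E$ be the trivial bundle on $\bY_\Delta$, or an exterior power of the tangent bundle of $\bY_\Delta$ or of its tangent bundle relative to $G$. The part of mean zero of the Dolbeault complex of $E$ is acyclic.
\end{lemma}
\begin{proof}
As $\Delta$ is Stein, $H^q(\bY_\Delta,\cO)=H^0(\Delta,R^q\pi_*\cO)$. A class is thus determined by its restrictions to the fibres, and these are unchanged by averaging. This proves the lemma for $\cO$. The other bundles have invariant filtrations whose quotients are equivariantly trivial, so the lemma follows from the long exact sequences.
\end{proof}

\begin{lemma}\label{torus}
The action of $\T$ lifts canonically to $\hat\bY_\Delta$, and the lift commutes with $\hat f$. Every holomorphic function and vector field on $\hat\bY_\Delta$ is $\T$-invariant.
\end{lemma}
\begin{proof}
The deformation is given by a $(0,1)$-form $\mu$, with values in the tangent bundle and coefficients in $\m$, such that $\bar\partial\mu+\frac12[\mu,\mu]=0$. Suppose that $\mu$ is invariant modulo $\m^j$. Then its part of mean zero is $\bar\partial$-closed modulo $\m^{j+1}$. By Lemma \ref{avg} that part is exact, and a gauge transformation removes it. By induction we may take $\mu$ to be invariant, and then $\T$ acts on $\hat\bY_\Delta$.

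The part of mean zero of a holomorphic function or vector field is again holomorphic. Its lowest order term vanishes by Lemma \ref{avg}, so it is zero.

Let $X_\lambda$, for $\lambda\in\Lambda$, be the holomorphic vector fields generating the action, and let $\tilde X_\lambda$ be those of a second lift. By invariance $\tilde X_\lambda$ commutes with $X_\lambda$. Both flows are the identity at time one, so $\exp(\tilde X_\lambda-X_\lambda)$ is the identity. As $\tilde X_\lambda-X_\lambda\equiv0$ modulo $\m$, the two fields are equal. So the lift is unique. The conjugate of the lift by $\hat f$ is another lift, and therefore coincides with it.
\end{proof}

We extend $\lambda\mapsto X_\lambda$ linearly to $\Lambda\otimes\C$, and write $X_i$ and $X_i'$ for the fields attached to $e_i$ and $e_i'$. They commute with each other and with $\hat f$, and they annihilate the functions of $a$.

\begin{proposition}\label{normal}
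For $\xi\in\g$ there are vector fields $v^\xi_1,\dots,v^\xi_k,D_\xi$ on $\Delta$, depending linearly on $\xi$. The $v_i^\xi$ are tangent to the fibres $B_a$, the field $D_\xi$ projects to the invariant field $\xi$ on $G$, and
\begin{align}
 [v_i^\xi,v_j^\xi]&=0, \label{comm}\\
 v_i^\xi\,\tau_{jl}&=v_j^\xi\,\tau_{il}, \label{cubic}\\
 D_\xi\,\tau_{ij}&=v_i^\xi\,T_j, \label{drift}\\
 [D_\xi,v_i^\xi]&=0. \label{flat}
\end{align}
The tensor $v^\xi=\sum_i\partial_{z_i}\otimes v_i^\xi$ is, up to a constant factor, an algebraic section of $\Lie\bA\otimes T_{\cB^\circ/G}$ over $\cB^\circ$.
\end{proposition}
\begin{proof}
The universal cover $\Delta\times\C^k$ is Stein, so the deformation becomes trivial on it. Suppose that $X_i=\partial_{z_i}+u_i$ with $u_i\equiv0$ modulo $\m^j$. Commutativity gives $\partial_{z_i}u_l\equiv\partial_{z_l}u_i$ modulo $\m^{j+1}$. So $u_i\equiv\partial_{z_i}u$ for some vector field $u$, and a change of coordinates removes $u_i$ to this order. We obtain formal coordinates $(a,b,z)$ in which $X_i=\partial_{z_i}$, and we may take $a$ to be the morphism of Corollary \ref{model}.

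Since $X_i'$ and a lift of $\hat f$ commute with every $\partial_{z_j}$, they have the form
\begin{equation}\label{nf}
 X_i'=\sum_j\hat\tau_{ij}\,\partial_{z_j}+\hat v_i,\qquad
 \hat f(a,b,z)=\big(\varphi(a,b),\,z+\hat T\big).
\end{equation}
Here $\hat\tau$, $\hat T$, the vector fields $\hat v_i$ along $B_a$ and the map $\varphi(a,b)=(a+\delta,\ldots)$ do not involve $z$. Modulo $\m$ they reduce to $\tau$, $T$, $0$ and the identity. Define $v_i^\xi$ and $D_\xi$ by
\[
 \hat v_i=v_i^\delta+O(\delta^2),\qquad \varphi^*=1+D_\delta+O(\delta^2).
\]

The relation $[X_i',X_j']=0$ says that $[\hat v_i,\hat v_j]=0$ and $\hat v_i\hat\tau_{jl}=\hat v_j\hat\tau_{il}$. The leading terms are \eqref{comm} and \eqref{cubic}. The invariance of $X_i'$ under $\hat f$ says that $\varphi^*\hat\tau_{ij}=\hat\tau_{ij}+\hat v_i\hat T_j$ and that $\varphi$ preserves $\hat v_i$. The terms of first and second order, respectively, are \eqref{drift} and \eqref{flat}.

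Finally restrict to the first order deformation $\delta=\epsilon\xi$, $\epsilon^2=0$. The deck transformation attached to $\lambda=\sum(m_ie_i+m_i'e_i')$ is $\exp X_\lambda$. It changes a function $h(a,b)$ by $\epsilon\sum m_i'v_i^\xi h$. Hence the image of the Kodaira-Spencer class in $R^1\pi_*\cO\otimes T_{\cB^\circ}$ is represented, up to sign, by the cocycle $e_i\mapsto0$, $e_i'\mapsto v_i^\xi$. The polarisation identifies $R^1\pi_*\cO$ with $\Lie\bA$, and this cocycle with a constant multiple of $v^\xi$. The Kodaira-Spencer class is algebraic, because $\hat\bY$ is a formal scheme.
\end{proof}

\section{Hamiltonian Structure and the Step}\label{S5}

If all the $v^\xi$ were zero, then \eqref{drift} would give $D_\xi\tau=0$ for all $\xi$. The image of $\cB$ in $\cA_k$ would then have dimension $N-k$, and its closure would equal $\mathcal T_a$ for general $a$. This is excluded by hypothesis, so we can fix $\xi_1\in\g$ with $v^{\xi_1}\ne0$. We abbreviate
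\[
 v_i=v_i^{\xi_1},\qquad D=D_{\xi_1}.
\]

\begin{lemma}\label{rank}
Suppose that $N\le2k$. At a point of $\cB^\circ$ whose torus is Hodge generic, the vectors $v_1^\xi,\dots,v_k^\xi$ are either all zero or linearly independent.
\end{lemma}
\begin{proof}
Suppose that they have rank $r$, with $0<r<k$. By \eqref{comm} they generate a local action of $\C^k$. The orbit of the point is an $r$-dimensional germ $\mathcal L\subset B_a$. The space $K\subset\C^k$ of linear relations among the $v_i^\xi$ has dimension $k-r$ and is constant along $\mathcal L$. For $\kappa\in K$ the cubic condition \eqref{cubic} gives, on $\mathcal L$,
\[
 v_j^\xi\Big(\sum_i\kappa_i\tau_{il}\Big)=\sum_i\kappa_i\,v_i^\xi\tau_{jl}=0 .
\]
So $\tau\kappa$ is constant on $\mathcal L$. Thus $\tau(\mathcal L)$ lies in an affine space $E$ of symmetric matrices, of dimension $r(r+1)/2$.

Let $W$ be the product of $E\cap\mathfrak H_k$ with the Zariski closure of the image of $B_a$ in $\cA_k$, which has dimension at most $k$. The intersection of $W$ with the graph of the uniformisation has a component $U$ containing the image of $\mathcal L$, and $\dim U\ge r$. Since $r(r-1)<k(k-1)$, we have
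\[
 \dim W\le\tfrac12r(r+1)+k<r+\tfrac12k(k+1)\le\dim U+\dim\cA_k .
\]
By Ax-Schanuel, a proper weakly special subvariety of positive dimension passes through a Hodge generic point. This is impossible.
\end{proof}

\begin{proposition}\label{poisson}
Statement {\rm(i)} of Theorem \ref{main} holds.
\end{proposition}
\begin{proof}
The Hodge generic points are dense, and the $v_i$ are tangent to $B_a$, which has dimension $N-k$. So Lemma \ref{rank} shows that $N\ge2k$, and that the $v_i$ are generically a frame of $T_{B_a}$ when $N=2k$.

On the universal cover of $\bA_\Delta$ put
\[
 \Pi=\sum_i\partial_{z_i}\wedge v_i .
\]
This is a Poisson bivector, because all the fields in it commute. A translation $z\mapsto z+\phi(a,b)$ changes it by $\sum v_i(\phi_j)\,\partial_{z_i}\wedge\partial_{z_j}$. This vanishes when $\phi$ is a period, by \eqref{cubic}. It also vanishes when $\phi=T$, by \eqref{drift} and the symmetry of $\tau$. So $\Pi$ descends to $\bA_\Delta$ and is invariant under translation by $t$.

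The bundle $\Lambda^2T_{\bA/G}$ has a filtration with quotients
\[
 \Lambda^2\Lie\bA,\qquad \Lie\bA\otimes T_{\cB^\circ/G},\qquad\Lambda^2T_{\cB^\circ/G},
\]
on which the inversion $z\mapsto-z$ acts by the signs $+,-,+$. The odd part of the coherent algebraic sheaf $\pi_*\Lambda^2T_{\bA/G}$ therefore injects into the middle term. The bivector $\Pi$ is odd and its image is $v^{\xi_1}$. Hence the local bivectors glue, and a constant multiple of the result is algebraic.

Summing over a multisection gives a finite \'etale morphism $\nu:\bY\to\bA$ such that $\nu(y+p)=\nu(y)+ep$ for some integer $e\geq1$. The pull-back of $\Pi$ by $\nu$ is a non-zero $f_0$-invariant Poisson structure on each general frozen phase space. The formula for $\Pi$ shows that the functions on $B_a$ commute, and that $\Pi$ is non-degenerate wherever the $v_i$ form a frame.
\end{proof}

For the rest of this section $N=2k$, and the $v_i$ form a frame of $T_{\cB^\circ/G}$.

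\begin{lemma}\label{ell}
There is a linear form $\ell$ on $\g$, with constant coefficients, such that $v_i^\xi=\ell(\xi)v_i$. Moreover $[D_\xi,v_i]=0$ for all $\xi$.
\end{lemma}
\begin{proof}
At a Hodge generic point, choose $c\in\C$ such that the square matrix $v^\xi-cv^{\xi_1}=v^{\xi-c\xi_1}$ is singular. By Lemma \ref{rank} it is zero. By density, $v_i^\xi=\ell(\xi)v_i$ everywhere, for a regular function $\ell(\xi)$ on $\cB^\circ$ which is linear in $\xi$. Now \eqref{comm} becomes
\[
 \ell(\xi)\,\big(v_i(\ell(\xi))\,v_j-v_j(\ell(\xi))\,v_i\big)=0 .
\]
As $k\ge2$, the function $\ell(\xi)$ is constant on each $B_a$. It is thus a rational function $\ell_a(\xi)$ of $a$, and $\ell_a(\xi_1)=1$.

By \eqref{flat} the flow of $D_\xi$ preserves the zero set of $v^\xi$. So if $\ell_a(\xi)=0$, then $\ell_{a+\exp(s\xi)}(\xi)=0$ for all small $s$. When $\exp(\C\xi)$ is Zariski dense, the function $\ell(\xi)$ therefore vanishes either nowhere on $\cB^\circ$ or identically. If the hyperplanes $\ker\ell_a$ varied with $a$, their union would contain a Zariski open subset of $\g$. It would then contain some $\xi$ with $\exp(\C\xi)$ dense and $\ell(\xi)\not\equiv0$, which is a contradiction. So $\ell_a$ is independent of $a$.

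Equation \eqref{flat} now gives $[D_\xi,v_i]=0$ when $\ell(\xi)\ne0$, and hence for all $\xi$ by linearity.
\end{proof}

\begin{proposition}\label{step}
Statement {\rm(ii)} of Theorem \ref{main} holds.
\end{proposition}
\begin{proof}
Let $\zeta\in\ker\ell$. By \eqref{drift} we have $D_\zeta\tau=0$. We show that $D_\zeta T=0$ as well.

The period map is an immersion on each $B_a$, so $D_\zeta$ is the only lift of $\zeta$ that annihilates $\tau$. It is therefore defined on all of $\cB^\circ$. Since it annihilates the periods, $D_\zeta T$ is a single-valued section of $\Lie\bA$.

The field $[D_\zeta,D]$ is tangent to $B_a$, and by Lemma \ref{ell} it commutes with the frame $v_i$. Hence it equals $\sum_lc_l(a)v_l$. Applying $D_\zeta$ to the equation $D\tau_{ij}=v_iT_j$ and using \eqref{cubic}, we find
\[
 v_i(D_\zeta T_j)=[D_\zeta,D]\,\tau_{ij}=\sum_lc_l\,v_l\tau_{ij}=v_i\Big(\sum_lc_l\,\tau_{lj}\Big).
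\]
So $D_\zeta T=\tau c+c'$, with $c$ and $c'$ depending only on $a$. In other words, along $B_a$ the section $D_\zeta T$ is locally the image of a flat section of $\Lambda\otimes\C$.

For very general $a$ the monodromy of $\Lambda\otimes\C$ is irreducible. The flat sections with image zero in $\Lie\bA$ form a proper local subsystem, and so they vanish. The flat section we have found is therefore unique. Hence it is invariant under the monodromy, and so it is zero. This proves $D_\zeta T=0$.

Thus the pair $(A,t)$ is constant along the flow of $D_\zeta$. The rational map $a\mapsto\mathcal W_a$, with values in a Chow variety, is consequently constant along $\ker\ell$. Its stabiliser under translations is a closed subgroup $H$ whose Lie algebra contains $\ker\ell$. We have $H\ne G$, because $\mathcal T_a$ varies. So $G/H$ is a connected algebraic group of dimension one, and these are $\G_a$, $\G_m$ and the elliptic curves.
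\end{proof}

\begin{proposition}\label{irred}
Statement {\rm(iii)} of Theorem \ref{main} holds.
\end{proposition}
\begin{proof}
Let $\cF$ be a distribution of rank $r>0$ which is invariant under $f^m$. Choose $\xi$ with $\exp(\C\xi)$ dense and $\ell(\xi)\ne0$. For a suitable $e\ge1$, the substitution $\delta=\epsilon^e\xi$ embeds in $\C((\epsilon))$ the algebraic functions of $\delta$ that occur in $\cF$. We make the same substitution in $\hat\bY$.

After normalising the Pl\"ucker coordinates of $\cF$ by a power of $\epsilon$, we obtain a subbundle of $T_{\hat\bY/G}$ over a dense open set. The translates of that set by $\Z mt$ cover $Y$. By invariance, $\cF$ extends to a subbundle over all of $\hat\bY$, once $\cB^\circ$ is shrunk.

The reduction of $\det\cF$ on $Y$ is invariant under $mt$, so it is numerically trivial. It is a subbundle of $\Lambda^rT_{\bY/G}|_Y$, which is an iterated extension of trivial bundles. It therefore has a non-zero map to $\cO_Y$, and is trivial. We may thus assume that $\det\cF$ is a formal deformation of the trivial line bundle on $\bY$. Over $\Delta$ the induction in Lemma \ref{torus} makes its Dolbeault operator $\T$-invariant. By Lemma \ref{avg}, the inclusion $\det\cF\to\Lambda^rT_{\hat\bY/G}$ is then invariant too. Hence the fields $X_\lambda$ preserve $\cF$.

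Fix a very general $a$. In \eqref{nf} we have $\hat v_i=\epsilon^e(\ell(\xi)v_i+\cdots)$. So the commuting fields $X_i,X_i'$ form a frame once $\epsilon$ is inverted. The ratios of the Pl\"ucker coordinates of $\cF$ in this frame are annihilated by the frame, and so they lie in $\C((\epsilon))$. Thus $\cF$ is spanned by the $X_\lambda$ with $\lambda$ in a subspace of $\Lambda\otimes\C((\epsilon))$ that is locally constant along $B_a$. Both $\cF$ and the map $\lambda\mapsto X_\lambda$ are globally defined, so this subspace is invariant under the monodromy. The monodromy is absolutely irreducible, and therefore $r=2k=N$.
\end{proof}

This completes the proof of Theorem \ref{main}. By (iii), the equation has no rational first integral depending on $\bx$, and it cannot be mapped by a dominant rational transformation onto an equation of lower positive order.

\section{The Laguerre-Freud Equations on the Askey-Wilson Lattice}\label{S6}

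We now show that the hypotheses of Theorem \ref{main} are satisfied in every even order $N\geq 4$. Put
\[
 x=\tfrac12(z+z^{-1}),\qquad\vartheta=z-z^{-1},\qquad y_\pm=\tfrac12(q^{\pm1/2}z+q^{\mp1/2}z^{-1}),\qquad w^*(z)=w(z^{-1}).
\]
For $M\ge4$ let $k=M-2$, and define
\[
 p(z)=z^{-M}\prod_{j=1}^{2M}(1-c_jz),\qquad P=pp^*,\qquad c=\prod_{j=1}^{2M}c_j .
\]
The unknowns are a Laurent polynomial $w_n(z)$ and a polynomial $\theta_n(x)$ of degree $k$, normalised by
\[
 w_n=cq^nz^M+\dots+q^{-n}z^{-M},\qquad w_n(\pm1)=p(\pm1),\qquad
 \theta_n=2(cq^{n+1/2}-q^{-n-1/2})z^k+\cdots .
\]
The equations are
\begin{equation}\label{LF}
 w_{n+1}=w_n^*+\vartheta\,(y_+-\beta_n)\,\theta_n,\qquad
 P-w_nw_n^*=\gamma_n\vartheta^2\theta_n\theta_{n-1} .
\end{equation}
They are the compatibility and bilinear relations of \cite[Section 4]{Wi}, see also \cite{Ma}, for a semi-classical weight with $W+\Delta y\,V=p$. In the notation of \cite{Wi} we have $w_n=\mathfrak W_{+,n}$, $\vartheta\theta_n=\Delta y\,\Theta_n$, $\beta_n=b_n$ and $\gamma_n=a_n^2$. The orthogonal polynomials give the solutions with $\gamma_0=0$, whereas we consider the general solution.

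The second equation requires $P-w_nw_n^*$ to be divisible by $\theta_n$ and to have no term in $z^{2M-1}$. At the next index the latter condition determines $\beta_n$, and then \eqref{LF} determines $w_{n+1}$, $\theta_{n+1}$ and $\gamma_{n+1}$. The steps can be reversed.

The two extreme coefficients, the two values at $\pm1$ and the condition on $z^{2M-1}$ are five linear conditions. They determine $w_n$ from its class modulo $\theta_n$. A general class with $ww^*\equiv P$ has the form $p\cdot(z-g)/(z^{-1}-g)$, for a unique polynomial $g(x)$ of degree less than $k$. The coefficients of $g$ and the lower coefficients of $\theta_n$ are thus $2k$ rational coordinates. In them \eqref{LF} takes the form \eqref{eq}, with $N=2k$, $G=\G_m$, $a=q^{n/2}$ and $\delta=q^{1/2}$.

\begin{proposition}
For $M\ge4$ and very general $c_1,\dots,c_{2M}$, the system \eqref{LF} has $d_n=O(n^2)$ and satisfies the hypotheses of Theorem \ref{main}. In particular its order $2M-4$ cannot be reduced.
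\end{proposition}
\begin{proof}
We begin with the degrees. The equations \eqref{LF} imply
\begin{equation}\label{lax}
 K_n(y_+)A_n=A_{n+1}K_n(y_-),\qquad
 A_n=\begin{pmatrix}w_n&-\gamma_n\vartheta\theta_n\\ \vartheta\theta_{n-1}&w_n^*\end{pmatrix},\quad
 K_n(x)=\begin{pmatrix}x-\beta_n&-\gamma_n\\1&0\end{pmatrix}.
\end{equation}
Define series in $x^{-1}$ by the continued fraction $S_n=1/(x-\beta_n-\gamma_{n+1}S_{n+1})$, and put $u_n=(\gamma_nS_n,1)^{\mathsf T}$. Then $K_nu_n=\gamma_nS_nu_{n+1}$. By \eqref{lax}, the determinants $E_n=\det\big(A_nu_n(y_-),u_n(y_+)\big)$ satisfy $E_n=\gamma_nS_n(y_+)S_n(y_-)E_{n+1}$. Each $E_n$ is $O(z^M)$ as $z\to\infty$, and each step gains a factor $O(z^{-2})$. Hence $E_0=0$, that is,
\[
 w_0S_0(y_-)-w_0^*S_0(y_+)=\vartheta\big(\theta_0+\gamma_0\theta_{-1}S_0(y_+)S_0(y_-)\big).
\]
Write $S_0=\sum\mu_jx^{-j-1}$, where $\mu_0=1$. In the coefficient of $z^{M-j-1}$, the moment $\mu_j$ is multiplied by a non-zero function of $a$ and $q$ alone. The other terms involve only the $\mu_i$ with $i<j$ and the products $\mu_i\mu_l$ with $i+l\le j-2$. By induction $\mu_j$ is a polynomial of degree at most $j$ in the entries of $A_0$.

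Up to the factor $\gamma_0$, the entries of $K_{n-1}\cdots K_0$ are the numerators and denominators of two consecutive convergents of $S_0$. By their determinantal formulae they have degree $O(n^2)$ in the initial data, with a product of two Hankel determinants as common denominator. Iterating \eqref{lax}, we see that $A_n$ has degree $O(n^2)$ as well.

Now put $q=1$, keeping $a$ general, and write $w_n=s(x)+\vartheta\,r_n(x)$. The polynomial $s$ is conserved. It has degree $M$, its leading coefficient is fixed by $a$, and its values at $\pm1$ are fixed by the $c_j$. So it provides $k$ integrals, and
\[
 r_n^2-\gamma_n\theta_n\theta_{n-1}=Q,\qquad Q=(s^2-P)/\vartheta^2,\qquad\deg Q=2k+2 .
\]
The state is equivalent to the divisor $\mathcal D_n=\{\theta_n=0,\ \eta=r_n\}$, of degree $k$, on the curve $\eta^2=Q(x)$ of genus $k$. Since $r_n\equiv-r_{n-1}$ modulo $\theta_{n-1}$, the divisor of the function $(\eta-r_n)/\theta_{n-1}$ shows that $\mathcal D_n-\mathcal D_{n-1}$ is equivalent to the difference $t$ of the two points at infinity. So the frozen map is algebraically integrable.

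The data $(c_j,a,s)$ depend on $3M-1$ parameters. So do the pairs $(s,Q)$ up to the scaling $(\lambda s,\lambda^2Q)$. The map from the former to the latter is generically finite, because $P=s^2-\vartheta^2Q$, and hence it is dominant. For very general $c_j$ we may therefore treat $s$ and $Q$ as independent and very general. Then $t$ has infinite order, and the Jacobian is Hodge generic because the hyperelliptic monodromy group has finite index in $\mathrm{Sp}_{2k}(\Z)$ \cite{AC}. This gives (N1) and (N3).

A variation of $(a,s)$ with the $c_j$ fixed has $\dot s=\vartheta^2u(x)$ with $\deg u\le k$, so that $\dot Q=2su$. The variations of $Q$ which do not change the curve form the four-dimensional space $\mathfrak{gl}_2\cdot Q$. Since $s$ is general of degree at least four, no non-zero element of that space is divisible by $s$. By Torelli's theorem the moduli map is thus generically finite on the whole of $\cB$. This gives (N2), and it shows that $\mathcal T_a$ varies with $a$.
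\end{proof}

We close with the limits of what has been proved. First, Theorem \ref{main}(ii) uses the fact that the step $\delta$ is a free parameter in $G$, as it is in Sakai's equations and in the constructions cited above. It does not exclude an equation whose step is restricted to a curve in $G$. It also measures the coefficients through the frozen map, and for $N>2k$ we obtain only statement (i).

Second, for $\delta\ne0$ the bivector $\sum X_i\wedge X_i'$ is an $\hat f$-invariant Poisson structure, but we have constructed it only as a formal series in $\delta$ near the smooth tori. Proving that it is rational would require control of the singular fibres of $\pi$. That would also be the first step towards a list of the equations in each dimension, which we have not attempted.

\end{document}
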